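# A short proof that the BMW algebra of type $D_n$ is a tangle algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cohen, Gijsbers and Wales identified the BMW and Brauer algebras of type $D_n$ with algebras of tangles and of decorated Brauer diagrams. Their proof relies on rank theorems from two companion papers. We give a short direct proof that includes both rank theorems. One induction along a tower of subalgebras gives the upper bound on the rank and shows that the standard tangles generate. An explicit action on tensor space gives the lower bound.

## 1. Introduction

Put
$$R=\mathbb Z[\delta^{\pm1},l^{\pm1},m]/\big((1-\delta)m-l+l^{-1}\big),\qquad \bar R=R/(l-1,m)=\mathbb Z[\delta^{\pm1}].$$
The defining polynomial of $R$ is linear in $m$ with coprime coefficients, so $R$ is a domain. Its fraction field is $\mathbb Q(l,m)$. Following [CGW1], write
$$n!!=1\cdot3\cdots(2n-1),\qquad d(n)=(2^n+1)\,n!!-(2^{n-1}+1)\,n!.$$
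Section 2 defines the four algebras below and the specialisation map $\mu:\mathrm B(D_n)\to\mathrm{Br}(D_n)$.

**Theorem** ([CGW1, Theorem 1.1]). *Let $n\ge2$.*

1. *There is a surjective $R$-equivariant homomorphism $\psi:\mathrm{KT}(D_n)\to\mathrm{BrD}(D_n)$.*
2. *There is an $\bar R$-algebra isomorphism $\nu:\mathrm{Br}(D_n)\to\mathrm{BrD}(D_n)$. Both algebras are free of rank $d(n)$.*
3. *There is an $R$-algebra isomorphism $\varphi:\mathrm B(D_n)\to\mathrm{KT}(D_n)$. Both algebras are free of rank $d(n)$.*
4. *$\psi\varphi=\nu\mu$.*

**Earlier work.** The type $A$ theorem is due to Morton and Wassermann [MW]. Cyclotomic analogues are proved in [GH, WY]. The only proof in type $D$ that I know of is the original one, which has four parts:

- the rank of $\mathrm{Br}(D_n)$, obtained from admissible sets of orthogonal roots [CFW];
- the rank of $\mathrm B(D_n)$, obtained from a rewriting system controlled by those sets [CGW2];
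- the surjectivity of $\varphi$, obtained by clearing eight kinds of regions in a tangle [CGW1, §3];
- a comparison of the root-theoretic basis with Brauer diagrams [CGW1, §4].

**What is new.** The proof below uses none of these four parts, and it does not use the type $A$ theorem. It rests on two observations.

First, adjoin the diagram automorphism to $\mathrm B(D_n)$ and enlarge each generator $e_j$ to a subalgebra $Z_j$ spanned by three elements. The $Z_j$ then behave like Jones projections. A single lemma about them yields both the upper bound on the rank and the surjectivity of $\varphi$.

Second, the standard tensor representation of tangles extends to tangles with a pole by letting a pole twist act as $v_a\mapsto v_{-a}$. This proves linear independence over $R$ itself.

The only outside inputs are the standard spanning set of an Iwahori–Hecke algebra and the standard orthogonal $R$-matrix. Both are stated where they are used.

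The tower method goes back to Jones and to [BW]. See [HO] for type $B$, and [GG, EG] for path bases, which inspired Lemma 3. Tensor representations of type $B$ algebras occur in [Gr] and in work of tom Dieck described in [HO].

**A correction.** Taken literally, the definition of a "tangle of type $D$" in [CGW1] admits tangles that its authors meant to exclude, and part 3 is then false. We use a precise version of the definition. Section 8 shows that the change is necessary and that it gives the intended algebra.

## 2. Definitions

### 2.1. The presented algebras

The diagram $D_n$ has nodes $1,\dots,n$ and edges $2\sim3\sim\dots\sim n$ and $1\sim3$. It has no edges if $n=2$. The $R$-algebra $B=\mathrm B(D_n)$ has generators $g_i,e_i$ for $1\le i\le n$. Generators at distinct non-adjacent nodes commute, and
$$g_i^2=1-mg_i+ml^{-1}e_i,\qquad g_ie_i=e_ig_i=l^{-1}e_i,\qquad e_i^2=\delta e_i,$$
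$$g_ig_jg_i=g_jg_ig_j,\qquad e_ig_je_i=le_i,\qquad g_jg_ie_j=e_ie_j=e_ig_jg_i\qquad(i\sim j).$$
The Brauer algebra has the same presentation with $l=1$ and $m=0$. Thus $\mathrm{Br}(D_n)=B\otimes_R\bar R$ and $\mu(b)=b\otimes1$.

Interchanging the nodes $1$ and $2$ gives an automorphism $\sigma$ of $B$. Let
$$\tilde B=B\oplus Bt,\qquad t^2=1,\qquad tbt=\sigma(b).$$
This algebra is $\mathbb Z/2$-graded, with even part $B$. Reversal of words is an anti-involution $*$ of $\tilde B$.

### 2.2. Tangles

Our tangle diagrams are unoriented. They lie to the right of a vertical pole, except for isolated twists of single strands around the pole. The two senses of twisting are identified, so a twist may be pictured as a point where a strand touches the pole. Such points can slide along the pole but cannot pass each other. The product $XY$ is $X$ placed on top of $Y$.

Let $G_0$ be a twist on the first strand. For $i\ge2$, let $G_i$ be the positive crossing and $E_i$ the cup–cap on strands $i-1,i$. Put $G_1=G_0G_2G_0$ and $E_1=G_0E_2G_0$.

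Let $K_n$ be the $R$-span of $(n,n)$-tangles, modulo regular isotopy to the right of the pole and the following local relations.

- **(K)** The Kauffman relations: $G-G^{-1}=m(E-1)$, a curl gives a factor $l^{\pm1}$ (with $GE=l^{-1}E$), and a free loop gives $\delta$.
- **(P)** Next to the pole, $G_0^2=1$, and $G_1,E_1$ commute with $G_2,E_2$.

The four commutation relations are relations (ii), (v), (vi) and (vii) of [CGW1, Definition 2.6], read as $(2,2)$-tangles. So $K_n$ is the algebra called $\mathrm{KT}(D_n)^{(1)}$ there. It is graded by the parity of the number of twists.

An $(n,n)$-tangle is **of type $D$** if it has an even number of twists and satisfies one of these conditions:

- **(a)** it is a product of copies of $G_0$ and twist-free $(n,n)$-tangles;
- **(b)** some horizontal line meets its strands transversally in fewer than $n$ points.

A tangle of kind (b) has horizontal strands, and it may have arbitrary closed strands twisting around the pole. The tangles of type $D$ span a subalgebra $\mathrm{KT}(D_n)$ of $K_n$.

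There is a graded homomorphism
$$\varphi:\tilde B\to K_n,\qquad t\mapsto G_0,\quad g_i\mapsto G_i,\quad e_i\mapsto E_i.$$
Indeed, the relations of $B$ that avoid node $1$ hold for ordinary tangles. Those that avoid node $2$ are their conjugates by $G_0$, and the remaining ones are in (P). Clearly $\varphi(B)\subseteq\mathrm{KT}(D_n)$.

### 2.3. Brauer diagrams

A *connector* is a pairing of $n$ top points and $n$ bottom points. Let $\mathcal T$ be the set of connectors in which an even number of pairs are decorated. Let $\mathcal T^=$ consist of those with a horizontal pair, and $\mathcal T^0$ of those with no decoration.

The algebra $\mathrm{BrD}(D_n)$ is the free $\bar R$-module on
$$\mathcal T\ \cup\ \xi\mathcal T^=\ \cup\ \theta(\mathcal T^0\cap\mathcal T^=).$$
Its rank is $2^{n-1}n!!+2^{n-1}(n!!-n!)+(n!!-n!)=d(n)$. The symbols $\xi,\theta$ are central. With $\kappa=\delta^{-1}\xi$, they satisfy $\kappa^2=1$, $\kappa\theta=\theta$ and $\theta^2=\delta^2\theta$. A factor $\theta$ erases all decorations.

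Give each strand a base point: the left end of a horizontal strand, the top end of a vertical strand, and any generic point of a closed strand. Draw a decoration as a dot at the base point. To multiply, stack the two diagrams and evaluate as follows.

Let $\Delta$ be a diagram with an even number of dots and with $L$ closed strands. Let $\alpha$ be its connector, in which a pair is decorated when its strand has an odd number of dots. For each dot, count the local maxima and minima between it and the base point of its strand. Let $w$ be the total. Put
$$\mathrm{ev}(\Delta)=\begin{cases}\delta^{L}\kappa^{w}\alpha&\text{if every closed strand has an even number of dots,}\\ \delta^{L-2}\theta\alpha&\text{otherwise.}\end{cases}$$
This is the multiplication of [CGW1, Definition 4.4]. The twenty pictured rules there list exactly the patterns in which $w$ is odd.

A closed strand has an even number of extrema, so in the first case $w\bmod2$ does not depend on any choice. The value is unchanged by homotopies of strands away from the dots and by cancelling two adjacent dots. It is multiplied by $\kappa$ when a dot passes an extremum. Together with the relations for $\theta$, this shows that evaluating a stack in stages gives the same result as evaluating it at once. Hence the multiplication is associative and $\mathrm{ev}$ is multiplicative.

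## 3. The tower

From now on, a product of subsets means the $R$-span of the products. Powers of the unit $\delta$ can therefore be ignored.

The span $S_i$ of $1,g_i,e_i$ is a commutative subalgebra of $B$. It contains $g_i^{-1}=g_i+m-me_i$. For $i\sim j$ we have $e_ie_je_i=e_ig_jg_ie_i=e_i$, and then $g_ig_je_ie_j=e_je_ie_j=e_j$. So
$$e_ie_je_i=e_i,\qquad g_je_ie_j=g_i^{-1}e_j,\qquad e_je_ig_j=e_jg_i^{-1}.\tag{1}$$
For a path $i\sim j\sim k$ with $i\ne k$, and for $s\in\{g,e\}$, it follows that
$$s_i\,e_ke_je_i=e_ke_je_i\,s_k.\tag{2}$$
Indeed, both sides equal $e_kg_j^{-1}e_i$ if $s=g$, and both equal $e_ke_i$ if $s=e$.

We treat two towers $R=C_0\subseteq C_1\subseteq\dots\subseteq C_n$ inside $\tilde B$ at once. They are indexed by $c\in\{1,2\}$ and begin as follows:
$$c=1:\quad C_1=R,\quad Z_2=Re_2;\qquad\qquad c=2:\quad C_1=R+Rt,\quad Z_2=S_1e_2.$$
For $j\ge2$, let $C_j$ be generated by $C_{j-1},g_j,e_j$, and put
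$$Z_{j+1}=e_{j+1}Z_je_{j+1}.$$
Then $Z_j\subseteq C_j$, and $g_j,e_j$ commute with $C_{j-2}$. For $c=2$ we have $C_n=\tilde B$.

Put $t_1=t$ and $t_j=g_jt_{j-1}g_j^{-1}$. When $c=1$, omit everything below that involves $t$.

**Lemma 1.** *For $1\le k\le n$ there is a list $X_k$ of $ck$ words such that*
$$C_k=X_kC_{k-1}+C_ke_kC_k,\tag{3}$$
*where the last term is omitted if $k=1$. For $k\ge2$ we also have*
$$C_k=C_{k-1}\{1,g_k,t_k\}C_{k-1}+C_ke_kC_k.\tag{4}$$

*Proof.* We use the following standard fact [GP, §§2.1, 4.4]. Suppose an algebra has generators that satisfy monic quadratic relations and the braid relations of a Coxeter group $W$. Let $g_w$ be the product of generators along a reduced word for $w$. Then $g_{uv}=g_ug_v$ when lengths add, and each word of length $p$ is a combination of elements $g_w$ with $\ell(w)\le p$.

The case $k=1$ is clear. For $k\ge2$ the fact applies to $C_k/C_ke_kC_k$, because $e_2,\dots,e_k$ vanish there by (1). The group $W$ has type $A_{k-1}$ if $c=1$. It has type $B_k$ if $c=2$, since $tg_2tg_2=g_1g_2=g_2g_1=g_2tg_2t$.

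The parabolic subgroup omitting the last generator has index $ck$. Its shortest coset representatives give (3). Its shortest double coset representatives give $1$, $g_k$ and, if $c=2$, the word $g_k\cdots g_2tg_2\cdots g_k$. In the quotient $g_i^{-1}=g_i+m$, so this word differs from $t_k$ by shorter words. Those lie in the span of the other two double cosets, which gives (4). ∎

**Lemma 2.** *The following hold whenever the indices are in range.*

- (a) *$Z_j$ is commutative and contains $e_j$, and $Z_j=Z_jZ_j=e_jZ_je_j=Z_j^*$. Moreover, $Z_jZ_{j+i}=e_jZ_{j+i}=Z_je_{j+i}$ for $i=1,2$.*
- (b) *Each element of $Z_j$ commutes with each element of $C_{j-2}$.*
- (c) *$C_je_j=C_{j-1}Z_j$.*
- (d) *$e_jC_je_j=C_{j-2}Z_j$ for $j\ge3$.*

*Proof.* Let $h_j=g_jg_{j+1}$. Conjugation by $h_j$ sends $g_j,e_j,t_{j-1}$ to $g_{j+1},e_{j+1},t_j$. Also $h_je_j=e_{j+1}e_j$ and $e_jh_j^{-1}=e_je_{j+1}$. So this conjugation sends any $x\in e_j\tilde Be_j$ to $e_{j+1}xe_{j+1}$.

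(a) The first assertions are clear for $j=2$. They pass to $Z_{j+1}=h_jZ_jh_j^{-1}=e_{j+1}Z_je_{j+1}$. Next, by (1),
$$e_jZ_{j+1}=e_je_{j+1}Z_je_{j+1}=Z_je_{j+1},$$
$$e_jZ_{j+2}=e_{j+2}e_jZ_{j+1}e_{j+2}=e_{j+2}Z_je_{j+1}e_{j+2}=Z_je_{j+2}.$$
Multiplying on the right by $Z_{j+i}$ gives $Z_jZ_{j+i}=e_jZ_{j+i}$.

(b) The case $j=2$ is trivial. For $j=3$ we need $\sigma$ to fix $Z_3$ pointwise. It clearly fixes $e_3$ and $e_3e_1e_2e_3$. It fixes the remaining spanning element because
$$e_3g_1e_2e_3=e_3g_1g_3g_2e_3=e_3e_1g_2e_3.$$

Let $j\ge4$. By induction, $Z_j=e_jZ_{j-1}e_j$ commutes with $C_{j-3}$. Also $Z_j=pZ_{j-2}p^*$, where $p=e_je_{j-1}e_{j-2}$. For $s\in\{g,e\}$, equation (2) gives $s_{j-2}p=ps_j$ and $s_jp^*=p^*s_{j-2}$. Since $s_j$ commutes with $Z_{j-2}$, the element $s_{j-2}$ commutes with $Z_j$.

(c), (d) For $j=2$, part (c) is clear if $c=1$, and follows from $C_2=C_1S_1S_2$ if $c=2$.

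Let $j\ge3$. By induction and $*$, we have $C_{j-1}e_{j-1}C_{j-1}=C_{j-2}Z_{j-1}C_{j-2}$. So (4) gives
$$C_{j-1}=C_{j-2}\big(\{1,g_{j-1},t_{j-1}\}\cup Z_{j-1}\big)C_{j-2}.$$
For $x$ in the middle factor we have the following table.

| $x$ | $g_jxe_j$ | $e_jxe_j$ |
|---|---|---|
| $1$ | $l^{-1}e_j$ | $\delta e_j$ |
| $g_{j-1}$ | $e_{j-1}e_j$ | $le_j$ |
| in $Z_{j-1}$ | in $g_{j-1}^{-1}Z_j$ | in $Z_j$ |
| $t_{j-1}$ | in $t_{j-1}Z_j$ | in $tZ_j$ |

The third row follows from $Z_{j-1}e_j=e_{j-1}Z_j$ and (1). For the fourth row, conjugate the identities
$$g_2te_2=t\,g_1e_2,\qquad e_2te_2=t\,e_1e_2$$
successively by $h_2,\dots,h_{j-1}$. For the second identity, $h_2$ gives $e_3t_2e_3=e_3(te_1e_2)e_3\in tZ_3$, and the later $h_i$ commute with $t$.

Now $C_{j-2}$ commutes with $g_j$, $e_j$ and $Z_j$. So the table shows that $C_{j-1}Z_j$ is a left ideal of $C_j$. It contains $e_j$ and lies in $C_je_j$, which proves (c). The last column then gives (d), since $t\in C_{j-2}$. ∎

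## 4. The upper bound

For $0\le r\le k\le n$ with $r\equiv k\pmod 2$, put
$$f_r^k=e_{r+2}e_{r+4}\cdots e_k,\qquad F_r^k=Z_{r+2}Z_{r+4}\cdots Z_k,\qquad J_r^k=C_kf_r^kC_k.$$
Thus $f_k^k=1$ and $F_k^k=R$. For $r<0$, let all three be $0$.

By Lemma 2, the factors of $F_r^k$ commute with each other and with $C_r$. Also $F_r^k=f_r^kZ_j$ for any one of its factors $Z_j$. Applying $e_ie_{i+1}e_i=e_i$ for $i=r+2,r+4,\dots$ in turn gives
$$f_r^k\,f_{r+1}^{k+1}\,f_r^k=f_r^k.\tag{5}$$

Let $u(k,r)$ be the number of ways to choose disjoint pairs among $k$ points, leaving $r$ points free, and to give each pair one of $c$ colours. The last point is either paired or free, so
$$u(k,r)=c(r+1)\,u(k-1,r+1)+u(k-1,r-1).\tag{6}$$

**Lemma 3.** *There is a list $U_r^k$ of $u(k,r)$ words in $C_k$ such that*
$$C_kf_r^k\subseteq U_r^kF_r^kC_r+J_{r-2}^k.$$

*Proof.* We use induction on $k$. If $r=k$, take $U_k^k=\{1\}$. For $r<k$, write
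$$F=F_r^k,\qquad f_\pm=f_{r\pm1}^{k-1},\qquad F_\pm=F_{r\pm1}^{k-1},\qquad U_\pm=U_{r\pm1}^{k-1}.$$
If $r=0$, the terms with subscript $-$ are absent.

By (5), $F=f_r^{k-2}f_+F$. So Lemma 2(c) gives $C_kf_r^k=C_{k-1}F=C_{k-1}f_+F$. Apply the induction hypothesis to $C_{k-1}f_+$, and then apply (3) to $C_{r+1}$. Since $e_{r+1}f_+=f_-$, we obtain
$$C_kf_r^k\subseteq U_+X_{r+1}F_+FC_r+C_{k-1}F_-C_{k-1}F.$$

For $r<j<k$, the subalgebra $Z_j$ is a factor of $F$ or of $F_-$. Lemma 2(c), or its image under $*$, therefore gives $F_-C_jF=F_-C_{j-1}F$. Hence the second summand equals $C_{k-1}F_-FC_r$. By induction this lies in $U_-F_-FC_r+J_{r-2}^k$, because $J_{r-3}^{k-1}\subseteq J_{r-2}^k$ by (5).

Finally, $Z_{k-1}Z_k=e_{k-1}Z_k$ gives $F_\pm F=f_\pm F$. So we may take for $U_r^k$ the words $yxf_+$ with $y\in U_+$ and $x\in X_{r+1}$, together with the words $yf_-$ with $y\in U_-$. By (6), there are $u(k,r)$ of them. ∎

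**Proposition 4.** *$B$ is spanned over $R$ by $d(n)$ elements.*

*Proof.* If $n=2$, then $B=S_1S_2$ is spanned by $9=d(2)$ elements. Let $n\ge3$, and drop the superscript $n$.

For $c=2$, the subalgebra $Z_n$ is spanned by $e_n,\gamma,\vartheta$. These are the conjugates of $e_2,\ g_1e_2,\ e_1e_2$ by $h_{n-1}\cdots h_2$. By Lemma 2 they commute with $C_{n-2}$ and with $e_n\tilde Be_n$. Let $A$ be the subalgebra generated by the $g_i,e_i$ with $i\ge2$, so that $A=C_n$ for $c=1$.

*Step 1: a count.* Take either $c=2$ and $Y=Z_n$, or $c=1$ and $Y=R\vartheta$. For $r\le n-2$ put $I_r=C_nf_rYC_n$. Then $I_{n-2}=C_nYC_n$. Since $Y$ commutes with $e_nC_ne_n$, both $J_rY$ and $YJ_r$ lie in $I_r$. So Lemma 3 and its image under $*$ give
$$I_r=(C_nf_r)\,Y\,(f_rC_n)\subseteq U_rC_rf_rYU_r^*+I_{r-2}.$$

Let $W_r$ be the list of the $c^rr!$ words $x_r\cdots x_1$ with $x_i\in X_i$. By (3), these span $C_r$ modulo $C_re_rC_r$, and they span $C_r$ itself if $r\le1$. Hence $C_rf_r\subseteq W_rf_r+J_{r-2}$, and so
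$$C_nYC_n=\sum_{r<n}U_rW_rf_r\,Y\,U_r^*.\tag{7}$$
The number of choices of the words surrounding $Y$ is
$$\sum_{r<n}u(n,r)^2c^rr!=c^n(n!!-n!).$$
Indeed, both sides count the connectors that have a horizontal pair, with each pair given one of $c$ colours.

*Step 2: the ideal generated by $\vartheta$.* Let $A'$ be generated by the $g_i,e_i$ with $i\ge3$. For $c=1$, Lemma 2 uses only the relations on the path $2\sim\dots\sim n$. Applying its part (c) to the reversed path gives $Ae_2=A'e_2$.

Thus $Ae_1e_2=A'e_1e_2$ is $\sigma$-invariant. It is stable under left multiplication by $A$, hence by $\sigma(A)$, and hence by $B$. Using $*$ as well, we get
$$B\vartheta B=Be_1e_2B=Ae_1e_2A=A\vartheta A.$$
Since $t$ commutes with $e_1e_2$, it follows that $\tilde B\vartheta\tilde B=A\vartheta A+A\vartheta At$. By Step 1 with $c=1$, this ideal is spanned by $2(n!!-n!)$ homogeneous elements.

*Step 3: adding up.* Take $c=2$. The list $W_n$ spans $\tilde B$ modulo $\tilde BZ_n\tilde B$. In (7), the terms containing $\vartheta$ are covered by Step 2, which leaves those containing $e_n$ or $\gamma$. So $\tilde B$ is spanned by
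$$2^nn!+2\cdot2^n(n!!-n!)+2(n!!-n!)=2d(n)$$
homogeneous elements. One of the isomorphic $R$-modules $B$ and $Bt$ is therefore spanned by at most $d(n)$ of them. ∎

## 5. Surjectivity

**Proposition 5.** *$\varphi(B)=\mathrm{KT}(D_n)$.*

*Proof.* Since $\varphi$ is graded, it suffices to show that $T\in\varphi(\tilde B)$ when $T$ is twist-free or of kind (b).

Cut $T$ into horizontal slices, each containing one crossing, twist or extremum. Choose $N\equiv n\pmod2$ at least as large as the number of strands at every level. We work in the towers for $D_N$ and write $f_k=f_k^N$.

Pad each slice on the right with small cups at the top and small caps at the bottom, to make it an $(N,N)$-tangle. Each padded slice is the image of one of
$$g_i^{\pm1}f_k,\qquad tf_k,\qquad e_ie_{i+1}\cdots e_kf_k,\qquad f_ke_k\cdots e_{i+1}e_i\qquad(2\le i\le k).$$
The product of the padded slices is $T\varphi(f_n)$, up to a power of $\delta$. Here $T$ is extended by $N-n$ vertical strands. Repeated use of Lemma 2(d) gives
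$$f_nC_Nf_n=C_nF_n^N.$$

If $T$ is twist-free, take $c=1$. Then $T\varphi(f_n)$ is the image of an element of $f_nC_Nf_n=C_nf_n$.

If $T$ is of kind (b), take $c=2$. Some level has exactly $n-2$ strands, and $f_{n-2}=e_nf_n$. So $T\varphi(f_n)$ is the image of an element of
$$(f_nC_Nf_n)\,e_n\,(f_nC_Nf_n)\subseteq C_nF_{n-2}^NC_n=C_nZ_nf_nC_n\subseteq C_nf_n.$$

In both cases $T\varphi(f_n)=\varphi(b)\varphi(f_n)$ for some $b$ in the algebra $\tilde B$ of $D_n$. Closing the last $N-n$ strands on the right respects the local relations, so it defines a linear map $K_N\to K_n$. This map sends $X\varphi(f_n)$ to $\delta^{(N-n)/2}X$ for each $X\in K_n$. Hence $T=\varphi(b)$. ∎

## 6. The lower bound

Fix $N\ge n$. Let $V$ be the $\mathbb Q(q)$-vector space with basis $v_a$, where $a\in\{\pm1,\dots,\pm N\}$. Put $z=q-q^{-1}$ and $\rho_a=\operatorname{sgn}(a)-a$. Let $[\,\cdot\,]$ be $1$ or $0$ according as the enclosed condition holds or fails. Make $\mathbb Q(q)$ an $R$-algebra by
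$$m\mapsto-z,\qquad l\mapsto q^{2N-1},\qquad\delta\mapsto1+(q^{2N-1}-q^{1-2N})/z.$$

We use the following classical fact about the $R$-matrix of $\mathfrak{so}_{2N}$ ([FRT, Tu]; the matrix is reproduced in [IOP]). *Ordinary tangles, modulo regular isotopy and* (K), *act on tensor powers of $V$ by*
$$\cup=\sum_aq^{\rho_a}v_{-a}\otimes v_a,\qquad\cap(v_a\otimes v_b)=[b=-a]\,q^{-\rho_a},$$
$$G(v_a\otimes v_b)=q^{[a=b]-[a=-b]}v_b\otimes v_a+z[a<b]\,v_a\otimes v_b-z[b=-a]\sum_{i>a}q^{\rho_i-\rho_a}v_{-i}\otimes v_i.$$

**Lemma 6.** *This action extends to a representation $\pi_N$ of $K_n$, in which a twist acts on the first tensor factor by $v_a\mapsto v_{-a}$. In this representation, $G_1E_2=qE_2$ and $E_1E_2=0$.*

*Proof.* The twists introduce just one new isotopy move, which exchanges the heights of a twist and a crossing or extremum to its right. These act on different tensor factors, so the move is respected. Clearly $G_0^2=1$. It remains to check the commutation relations in (P).

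Write $V\otimes V=V_+\oplus V_-\oplus V_0$. The summands are spanned by the $v_a\otimes v_b$ with $b=a$, with $b=-a$, and with $|a|\ne|b|$, respectively. The operators $G_2$ and $E_2$ preserve each summand, while $G_0$ interchanges $V_+$ and $V_-$ and preserves $V_0$.

On $V_+$ we have $G_2=q$ and $E_2=0$. Hence on $V_-$ we have $G_1=q$ and $E_1=0$. So the commutation relations hold on both summands.

On $V_0$ we have $E_1=E_2=0$. Write $|x,y\rangle=v_a\otimes v_b$, where $x=b-a$ and $y=a+b$. Then
$$G_2|x,y\rangle=|{-x},y\rangle+z[x>0]\,|x,y\rangle,\qquad G_1|x,y\rangle=|x,-y\rangle+z[y>0]\,|x,y\rangle.$$
These operators commute.

The last assertion holds because the image of $E_2$ lies in $V_-$. ∎

Letting twists act as the identity gives a second representation $\pi_N^0$ of $K_n$, in which $E_1E_2=\delta E_2$.

Now let $\alpha\in\mathcal T$ have $k$ horizontal pairs at the top. Choose
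$$x_\alpha=y\,e_2e_4\cdots e_{2k}\,y'\in B$$
whose tangle has decorated connector $\alpha$. To do so, take for $y$ and $y'$ shortest suitable permutation words in $g_2,\dots,g_n$. Then multiply them on the outside by the $t_i$ at the base points of the decorated pairs. Also put
$$x'_\alpha=y\,g_1e_2e_4\cdots e_{2k}\,y'\quad(\alpha\in\mathcal T^=),\qquad x''_\alpha=y\,e_1e_2e_4\cdots e_{2k}\,y'\quad(\alpha\in\mathcal T^0\cap\mathcal T^=).$$

**Proposition 7.** *The images of these $d(n)$ elements in $K_n$ are linearly independent over $R$.*

*Proof.* We suppress $\varphi$. The matrices $\pi_N(x_\alpha)$ have entries in $\mathbb Z[q^{\pm1}]$, indexed by labellings of the $2n$ endpoints. At $q=1$, an entry is $1$ if both of the following hold, and is $0$ otherwise:

- each undecorated vertical pair and each decorated horizontal pair has equal labels;
- each other pair has opposite labels.

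Since $N\ge n$, each $\alpha$ has such a labelling with $n$ distinct absolute values, and that labelling fits no other $\alpha$. So the $\pi_N(x_\alpha)$ are independent at $q=1$, and hence over $\mathbb Q(q)$. This is Brauer's classical argument.

Suppose that
$$\sum a_\alpha x_\alpha+\sum a'_\alpha x'_\alpha+\sum a''_\alpha x''_\alpha=0$$
in $K_n$, with coefficients in $R$. Put $a'_\alpha=0$ for $\alpha\notin\mathcal T^=$. By Lemma 6, $\pi_N(x'_\alpha)=q\,\pi_N(x_\alpha)$ and $\pi_N(x''_\alpha)=0$.

Regard $R$ as a subring of $\mathbb Q(l,q)$ by $m=q^{-1}-q$. Then $a_\alpha+qa'_\alpha$ vanishes at $l=q^{2N-1}$ for every $N\ge n$, so it is zero. The automorphism $q\mapsto-q^{-1}$ fixes $R$ and moves $q$. Hence $a_\alpha=a'_\alpha=0$.

For undecorated $\alpha$ we have $\pi_N^0(x''_\alpha)=\delta\,\pi_N(x_\alpha)$. So $a''_\alpha$ also vanishes for every $N\ge n$, and is zero. ∎

## 7. Proof of the theorem

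By Propositions 4 and 5 there are surjections
$$R^{d(n)}\to B\xrightarrow{\ \varphi\ }\mathrm{KT}(D_n).$$
By Proposition 7, their composite becomes an isomorphism over the fraction field. Its kernel is therefore a torsion submodule of $R^{d(n)}$, and so is zero. Thus both maps are bijective, which proves part 3.

For a tangle $T$ with an even number of twists, replace the twists by dots, forget the signs of the crossings, and apply $\mathrm{ev}$. Call the result $\psi(T)$, and extend linearly along $R\to\bar R$.

By §2.3, the map $\psi$ is multiplicative and respects isotopy, (K) and $G_0^2=1$. It also respects the other relations in (P):

- The diagrams $G_1G_2$ and $G_2G_1$ both become two dotted vertical strands.
- The diagrams $G_1E_2$ and $E_2G_1$ both reduce to $\kappa E_2$.
- The diagrams $E_1G_2$ and $G_2E_1$ both reduce to $\kappa E_1$.
- The diagrams $E_1E_2$ and $E_2E_1$ have the same strands, and each contains a loop with one dot.

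So $\psi$ is a well-defined $R$-equivariant homomorphism. It maps the generators $G_i,E_i$ ($1\le i\le n$), and hence all of $\mathrm{KT}(D_n)$, into $\mathrm{BrD}(D_n)$. It sends the tangles $x_\alpha,x'_\alpha,x''_\alpha$ to $\alpha,\ \delta^{-1}\xi\alpha,\ \delta^{-1}\theta\alpha$, so it is surjective. This proves part 1.

Finally, $\psi\varphi$ kills $l-1$ and $m$. So $\psi\varphi=\nu\mu$ for a unique homomorphism $\nu:\mathrm{Br}(D_n)\to\mathrm{BrD}(D_n)$, which is part 4. By part 3, $\mathrm{Br}(D_n)=B\otimes_R\bar R$ is free of rank $d(n)$. Thus $\nu$ is a surjection between free $\bar R$-modules of the same finite rank, and so is an isomorphism. This proves part 2. ∎

## 8. The definition of "type $D$"

Definition 2.5 of [CGW1] says that an even tangle is of type $D$ "if it has a horizontal strand whenever it has a closed strand twisting around the pole". The authors intend this to exclude the product of the identity with the closed tangle $\Xi^+=\cap\,G_1\cup$, as they state after their Lemma 2.12. The literal wording is too generous in two ways.

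First, consider the one-strand tangle
$$P=(1\otimes\cap)(G_1\otimes1)(\cup\otimes1),$$
with $n-1$ vertical strands added on the right. It has two twists and no closed strand, so the literal wording admits it. But $\pi_N(P)=q\cdot\mathrm{id}$. Compare coefficients of the identity connector, as in the proof of Proposition 7. This shows that $P$ is linearly independent of the $d(n)$ tangles there. So the literal span has rank greater than $d(n)$.

Second, "has a horizontal strand" cannot refer to endpoints alone. A cup clasped with a cap has horizontal strands, yet by (K) it equals $E_2-mG_2^{-1}+ml^{-1}$ for one choice of clasp. Its product with $\Xi^+$ acts under $\pi_N$ with coefficient $-m\delta q$ on $G_2$. By the same argument, this product lies outside $\varphi(B)$.

Conditions (a) and (b) of §2.2 remove both problems. Any other reading under which $\varphi$ is an isomorphism defines the same subalgebra of $K_n$, namely $\varphi(B)$.
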